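\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theo}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemm}[subsubsection]{Lemma}
\newtheorem{coro}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[subsubsection]{Definition}
\newtheorem{rema}[subsubsection]{Remark}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\A}{\mathbf A}
\newcommand{\Q}{\mathbf Q}
\newcommand{\rpos}{\mathbf R_{>0}}
\newcommand{\gm}[1]{\mathbf G_{\mathrm m}^{#1}}
\newcommand{\OO}{\mathscr O}
\newcommand{\hr}[1]{\mathscr H(#1)}
\newcommand{\hrt}[1]{\widetilde{\mathscr H(#1)}}
\DeclareMathOperator{\Spec}{Spec}

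\title{The accessible skeletons of a Berkovich space are classical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ducros and Thuillier proved that the image of a classical skeleton under a
morphism of Berkovich spaces is a skeleton, provided the morphism is
topologically proper on it. We give a short proof that needs no flattening, no
adic spaces and no piecewise linear quotients. It shows in addition that the
image is classical, which they had left open.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

A Berkovich space is an analytic object, yet many of its subsets are
polyhedral. On such a subset, called a \emph{skeleton}, the analytic domains
and the absolute values of invertible functions cut out a piecewise linear
structure (Definition \ref{def-skeleton}). The first example is the set $S_n$
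of Gauss norms on the analytic torus $\gm n$, which the absolute values of the
coordinates identify with $\rpos^n$.

Skeletons occur as targets of the deformation retractions of Berkovich
\cite{Ber99} and of Hrushovski and Loeser \cite{HL}. Another supply comes from
work of Ducros \cite{Duc03,Duc12}: on a space $Z$ of dimension at most $n$, any
finite union of preimages of $S_n$ is a skeleton. Ducros and Thuillier
\cite{DT} call a skeleton \emph{classical} if it is G-locally a piecewise
linear subset of such a preimage, with $Z$ a subspace of the ambient space.

Their main theorem \cite[Theorem 9.1.12]{DT} is about direct images. Let
$f\colon Y\to X$ be a morphism, and let $\Sigma$ be a classical skeleton of $Y$
on which $f$ is topologically proper. They prove that:
\begin{enumerate}[(1)]
\item $f(\Sigma)$ is a skeleton;
\item G-locally, and after a finite stratification by analytic domains,
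$f(\Sigma)$ lies in Zariski-closed subsets whose dimension is the Abhyankar
rank $d_k$ of its points;
\item $d_k$ is locally constant on $f(\Sigma)$;
\item the points of $f(\Sigma)$ at which $d_k$ equals the local dimension of
$X$ form an open and closed subset, which is a classical skeleton.
\end{enumerate}
They expect that $f(\Sigma)$ is not always classical \cite[Remark 9.1.13]{DT},
and they introduce the class of \emph{accessible} skeletons to accommodate such
images.

We give a short proof of these four assertions, under the same hypotheses
(Theorem \ref{main}). It also shows that no stratification is needed in (2),
and that \emph{$f(\Sigma)$ is always classical}. Accessible and classical
skeletons are therefore the same (Corollary \ref{accessible}).

The proof in \cite{DT}, the only earlier one we know, relies on
non-archimedean flattening \cite{Duc21,Duc26} to reduce to a flat case and a
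quasi-\'etale case. Both cases use a theory of skeletons in Huber--Kedlaya
spaces, and the second also uses quotients of piecewise linear spaces by finite
groups. We instead work directly near a point $x$ of $f(\Sigma)$, with $X$ and
$Y$ affinoid. Put $m=d_k(x)$. There are two steps.

\subsection*{First step}
The set $\Sigma\cap f^{-1}(x)$ has a compact neighbourhood $V$ in $Y$ whose
image is an $m$-dimensional Zariski-closed subset $Z$ of an analytic domain $U$
of $X$ (Theorem \ref{local-image}). To see this, map $X$ to $\A^m$ by an
Abhyankar basis at $x$. In the geometric fibre through $x$, the image of $V$ is
a finite set. Take for $U$ the fibrewise tube around $f(V)$ whose radius is
smaller than the distances between these finitely many points. Each point of
$U$ then has a single centre on $f(V)$. By flat descent, its difference with
that centre is an analytic function (up to a power of Frobenius), and $f(V)$ is
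the zero locus of this function.

\subsection*{Second step}
Near $x$, finitely many functions provide an Abhyankar basis at every point of
$f(\Sigma)$ (Lemma \ref{bases}). They are the coefficients of finitely many
algebraic relations between graded reductions. Each relation is a strict
inequality, so it persists on a neighbourhood. Hence $f(\Sigma)$ lies, near
$x$, in a finite union of preimages of $S_m$ on $Z$, and Ducros's theorem
applies.

\medskip
Some comments on what is used and what is borrowed.
\begin{itemize}[label=$\diamond$]
\item Besides the foundations of the theory, including dimension theory, we
quote four published theorems. One is the theorem on preimages of $S_n$
(\ref{preimage}), which underlies the very definition of a classical skeleton.
The other three (\ref{quoted}) do not involve skeletons: they are the local
factorization of a morphism, the theorem on images of flat morphisms, and flat
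descent of functions. We use no result of \cite{DT}.
\item The plan of placing the image in a finite union of preimages of $S_m$
comes from the flat case of \cite[Proposition 9.1.10]{DT}, where finiteness is
obtained from adic compactness. The openness of a relation between reductions
is used for another purpose in \cite[\S5.3]{DT}, following Chambert-Loir and
Ducros \cite{CLD}. Taking one relation for each subset of the coordinates
imitates the use of circuits in tropical geometry \cite{MS}.
\item The closest predecessor of the first step is \cite[Theorem 5.3]{Duc26},
which uses descent to show that the image of a Zariski-closed subset under a
compact quasi-\'etale morphism is Zariski-closed stratum by stratum.
Ferreira-Filoramo \cite{FF} describes local images in the boundaryless case by
means of blow-ups. Tubular neighbourhoods in rigid geometry go back to Kiehl
\cite{Kie}, and our choice of radius is in the spirit of Krasner's lemma.
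\end{itemize}

\section{Analytic geometry: generalities}

This section contains nothing new. We fix a complete non-archimedean field $k$,
possibly trivially valued, and a subgroup $\Gamma$ of $\rpos$ with
$\abs{k^\times}\cdot\Gamma\neq\{1\}$.

\subsection{Conventions}

\subsubsection{}
Analytic spaces are those of \cite{Ber93}; they need not be good or Hausdorff.
Our $k$-analytic spaces and their analytic domains are $\Gamma$-strict, that
is, defined with radii in $\Gamma$ \cite[Chapter 3]{Duc18}. The only exceptions
are the auxiliary spaces $Y'$ and $M$ provided by (F1) below. A point of a
$\Gamma$-strict affinoid space has a basis of $\Gamma$-strict affinoid
neighbourhoods. We write $\A^n$ and $\gm n$ for the analytic affine space and
torus over $k$.

Compact spaces are Hausdorff. A continuous map is \emph{topologically proper}
if it is universally closed; preimages of quasi-compact sets are then
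quasi-compact. Subsets $P_i$ of a topological space $P$ \emph{G-cover} it if
every point of $P$ has a neighbourhood that is a finite union of sets $P_i$
containing that point. G-coverings can be composed, and restricted to any
subset. Open coverings and finite closed coverings are G-coverings.

\subsubsection{}\label{graded}
For a real valued field $F$, let $\widetilde F$ be its graded reduction in the
sense of Temkin \cite{Tem}. Its part of degree $r>0$ is
$\{\abs a\leq r\}/\{\abs a<r\}$. Transcendence bases and transcendence degrees
behave for graded fields as they do for fields \cite[Appendix A]{Duc18}.
Non-zero elements $\alpha_1,\dots,\alpha_n$ of a valued extension of $F$ have
algebraically dependent reductions over $\widetilde F$ if and only if
\[\Bigl|\sum_I a_I\alpha^I\Bigr|<\max_I\abs{a_I\alpha^I}\]
for some polynomial $\sum a_IT^I$ over $F$. A non-trivial relation is then
obtained by reducing the terms of maximal absolute value.

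For a point $x$ of a $k$-analytic space, $d_k(x)$ is the transcendence degree
of $\hrt x$ over $\widetilde k$. If a morphism sends $y$ to $x$, then
$d_k(y)=d_k(x)+d_{\hr x}(y)$.

\subsection{Dimension and Abhyankar points}

\subsubsection{}
We recall the following from \cite{Duc07}, \cite[\S4]{Duc09} and
\cite[Chapter 1]{Duc18}. One has $\dim Y=\sup_{y\in Y}d_k(y)$. The irreducible
components of $Y$ form a locally finite family, and a proper Zariski-closed
subset of an irreducible space has smaller dimension. The local dimension
$\dim_yY$ is the least dimension of an open neighbourhood of $y$, and also the
greatest dimension of an irreducible component through $y$. It is unchanged on
passing to an analytic domain or extending the ground field.

For a morphism $f\colon Y\to X$, let $\dim_yf$ be the dimension at $y$ of the
fibre $Y_{f(y)}$, an analytic space over $\hr{f(y)}$. The function
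$y\mapsto\dim_yf$ is upper semicontinuous for the Zariski topology
\cite[Theorem 4.9]{Duc07}.

\subsubsection{}\label{abhyankar}
We call $y$ an \emph{Abhyankar point} of $Y$ if $d_k(y)=\dim_yY$. If $y$ lies
on an irreducible component of dimension $d_k(y)$, then it is Zariski-dense in
that component, and so lies on no other. Thus $y$ is an Abhyankar point exactly
when it lies on such a component. In that case every Zariski-closed subset
containing $y$ is a neighbourhood of $y$.

The next lemma is a variant of \cite[Lemma 7.1]{Duc21}.

\begin{lemm}\label{reldim}
Let $f\colon Y\to X$ be a morphism and let $y$ be an Abhyankar point of $Y$.
Then $\dim_zf=d_k(y)-d_k(f(y))$ for all $z$ in a neighbourhood of $y$.
\end{lemm}

\begin{proof}
Put $x=f(y)$ and $e=d_k(y)-d_k(x)$. Shrink $Y$ so that $\dim Y=d_k(y)$. For
$z\in Y_x$ we have $d_{\hr x}(z)=d_k(z)-d_k(x)\leq e$, with equality for $z=y$.
Hence $\dim_yf=e$. The locus $\dim_zf\leq e$ is open. The locus $\dim_zf\geq e$
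is Zariski-closed and contains $y$, so it is a neighbourhood of $y$ as well.
\end{proof}

\begin{lemm}\label{spread}
Let $\psi\colon W\to\A^m$ be a morphism with $W$ compact, and let $s\in\A^m$
satisfy $d_k(s)=m$. There is a compact analytic neighbourhood $D$ of $s$ such
that:
\begin{enumerate}[\upshape(a)]
\item an analytic function on $W$ that vanishes at every point of $W_s$
vanishes at every point of $\psi^{-1}(D)$;
\item if $\dim W_s=0$, then $\psi^{-1}(D)$ is purely of dimension $m$.
\end{enumerate}
\end{lemm}

\begin{proof}
The irreducible components of $W$ that miss $W_s$ are compact and finite in
number. Choose $D$ disjoint from their images.

Let $C$ be a component that meets $W_s$. Pick $w\in C$ with $d_k(w)=\dim C$,
and $w'\in C_s$ with $d_{\hr s}(w')=\dim C_s$. Since $w$ is Zariski-dense in
$C$, semicontinuity gives $\dim_w(\psi|_C)\leq\dim C_s$. By Lemma \ref{reldim},
\[\dim C=d_k(\psi(w))+\dim_w(\psi|_C)\leq m+\dim C_s=d_k(w')\leq\dim C.\]
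So $w'$ is Zariski-dense in $C$, which gives (a), and $\dim C=m+\dim C_s$,
which gives (b).
\end{proof}

\subsection{Flat morphisms}

\subsubsection{}
Flat and quasi-smooth morphisms are those of \cite[Chapters 4 and 5]{Duc18}.
Both classes contain the inclusions of analytic domains and are stable under
composition and base change. Quasi-smooth morphisms are flat. A finite morphism
of affinoid spaces is flat (resp.\ quasi-smooth) wherever the corresponding
morphism of affine schemes is flat (resp.\ \'etale). A space that is
quasi-smooth over $k$ is reduced, and so is an analytic domain of a reduced
space.

\subsubsection{}\label{quoted}
We shall use the following three theorems.
\begin{enumerate}[label=(F\arabic*)]
\item \emph{Local factorization} \cite[Corollary 4.7]{Duc07}. Let
$\psi\colon Y\to X$ be a morphism of good spaces, let $y\in Y$ and let
$e=\dim_y\psi$. On some affinoid neighbourhood $Y'$ of $y$, the morphism $\psi$
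is a finite morphism $Y'\to M$ to an affinoid space, followed by a quasi-smooth
morphism $M\to X$ purely of relative dimension $e$.
\item \emph{Flat images} (\cite[Theorem 9.2.1]{Duc18}; due to Raynaud in the
strict case, see \cite[Corollary 5.11]{BL}). If $\pi\colon W\to X$ is flat,
with $W$ compact and $\Gamma$-strict and $X$ affinoid, then $\pi(W)$ is a
compact $\Gamma$-strict analytic domain of $X$.
\item \emph{Descent of functions.} Let $\pi\colon W\to U$ be a flat surjective
morphism of compact spaces. A function on $W$ whose two pull-backs to
$W\times_UW$ agree is the pull-back of a function on $U$. This is faithfully
flat descent for coherent sheaves, applied to endomorphisms of $\OO_U$
(\cite[Theorem 3.3]{Duc21}; due to Bosch and G\"ortz \cite{BG} in the strict
case).
\end{enumerate}

The flatness assertion below can also be deduced from
\cite[Theorems 10.3.2 and 10.3.7]{Duc18}.

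\begin{lemm}\label{generic}
Let $\psi\colon Y\to\A^m$ be a morphism with $Y$ affinoid and reduced. Let $y$
be an Abhyankar point of $Y$ with $d_k(\psi(y))=m$. Then $\psi$ is flat on a
neighbourhood of $y$. If $k$ has characteristic zero, it is quasi-smooth on a
neighbourhood of $y$.
\end{lemm}

\begin{proof}
By Lemma \ref{reldim}, $\dim_y\psi=d_k(y)-m$. Let $\nu\colon Y'\to M$ be the
finite morphism given by (F1). The space $M$ is reduced, and
\[\dim M\leq m+\dim_y\psi=d_k(y)=d_k(\nu(y)).\]
So $\nu(y)$ is an Abhyankar point of $M$, and lies over a generic point of the
reduced noetherian scheme $\Spec\OO(M)$. Over a Zariski neighbourhood of that
generic point, the finite morphism $\Spec\OO(Y')\to\Spec\OO(M)$ is flat. In
characteristic zero it is even \'etale over such a neighbourhood, since its
source is reduced. It remains to compose with $M\to\A^m$.
\end{proof}

\section{Skeletons}

We recall the definitions of \cite{DT}. Put
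$\Delta=(\abs{k^\times}\cdot\Gamma)^{\Q}$ and $c=(\Q,\Delta)$. We shorten
``$c$-piecewise linear'' to ``PL'' and ``$c$-skeleton'' to ``skeleton''.

\subsection{Skeletons of an analytic space}

\subsubsection{}
An \emph{affine function} on $\rpos^n$ is a function
$r\mapsto\delta r_1^{e_1}\cdots r_n^{e_n}$ with $\delta\in\Delta$ and
$e_i\in\Q$. A \emph{polytope} is a finite union of sets, each defined by
finitely many inequalities $\lambda\leq1$ with $\lambda$ affine. The PL subsets
of a polytope are its subsets that are G-covered by polytopes, and the PL
functions on them are those that are G-locally affine.

Consider a topological space equipped with two data. The first is a class of
\emph{distinguished} subsets, which contains the open sets, is stable under
finite intersections, and contains every set G-covered by its members. The
second is a sheaf of $\rpos$-valued functions on the distinguished subsets,
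with respect to G-coverings. Such a space is a \emph{PL space} if it is
G-covered by distinguished subsets that are isomorphic, with these data, to
compact polytopes. Its distinguished subsets and functions are then called PL.

\begin{defi}\label{def-skeleton}
Let $\Sigma$ be a locally closed subset of a $k$-analytic space $X$. Call a
subset of $\Sigma$ distinguished if it is G-covered by traces of analytic
domains of $X$. Equip these subsets with the functions that are G-locally of
the form $\delta\abs a^e$, where $\delta\in\Delta$, $e\in\Q$, and $a$ is an
invertible function on an analytic domain of $X$. Then $\Sigma$ is a
\emph{skeleton} of $X$ if these data make it a PL space.
\end{defi}

\subsubsection{}
Three formal properties will be used.
\begin{enumerate}[label=(S\arabic*)]
\item A PL subset of a skeleton is a skeleton. A locally closed set that is
G-covered by distinguished subsets which are skeletons is a skeleton. In
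particular, a locally closed set is a skeleton if each of its points has a
neighbourhood in it that is one. All this is immediate from the definition.
\item Let $Z$ be a closed analytic subspace of an analytic domain of $X$. A
subset of $Z$ receives the same structure from $Z$ as from $X$. Indeed, by the
Gerritzen--Grauert theorem every analytic domain of $Z$ is G-covered by traces
of analytic domains of $X$ \cite[0.20.7]{Duc12}, and invertible functions lift
G-locally.
\item If a morphism $f$ sends a compact skeleton $T$ into a compact skeleton
$\Theta$, then $f(T)$ is a PL subset of $\Theta$. Indeed, analytic domains and
invertible functions pull back under $f$, hence so do PL subsets and PL
functions. So $T$ is a finite union of compact polytopes, each mapped affinely
into a chart of $\Theta$, and an affine image of a compact polytope is a
compact polytope.
\end{enumerate}

\subsection{Elementary and classical skeletons}

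\subsubsection{}
The closed subset $S_n$ of $\gm n$ consists of the norms
$\sum a_IT^I\mapsto\max\abs{a_I}r^I$ for $r\in\rpos^n$. By \ref{graded}, a
morphism $g=(g_1,\dots,g_n)\colon Z\to\gm n$ sends $z$ into $S_n$ exactly when
the $\widetilde{g_i(z)}$ are algebraically independent over $\widetilde k$. If
moreover $\dim Z\leq n$, then $d_k(z)=n$ and $z$ is an Abhyankar point of $Z$.

\begin{theo}[Ducros {\cite[Theorem 5.1]{Duc12}}]\label{preimage}
Let $Z$ be a $k$-analytic space of dimension at most $n$, and let
$\varphi_1,\dots,\varphi_r$ be morphisms from $Z$ to $\gm n$. Then
$\bigcup_i\varphi_i^{-1}(S_n)$ is a skeleton of $Z$.
\end{theo}

In \cite{Duc12} the space is assumed Hausdorff. By (S1) this makes no
difference.

\begin{defi}
A \emph{subspace} of $X$ is a monomorphism $Z\to X$ that is a homeomorphism
onto its image. An \emph{elementary skeleton} of $X$ is a PL subset of
$g^{-1}(S_n)$, where $Z$ is a subspace purely of dimension $n$ and
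$g\colon Z\to\gm n$ is a morphism. A skeleton is \emph{classical} if it is
G-covered by elementary skeletons.

We shall call an elementary skeleton \emph{basic} if it is compact and $Z$ can
be taken to be a Zariski-closed subset of a compact analytic domain of $X$,
with its reduced structure.
\end{defi}

\section{The image of a morphism near an Abhyankar point}

\subsection{The statement}

The image of an analytic morphism can be Zariski-dense in a space of larger
dimension. The next theorem says that, near Abhyankar points of the source,
this is cured by passing to an analytic domain of the target. That domain need
not be a neighbourhood of the image point.

\begin{theo}\label{local-image}
Let $f\colon Y\to X$ be a morphism of $k$-affinoid spaces, let $x\in X$ and put
$m=d_k(x)$. Let $K\subset f^{-1}(x)$ be a non-empty compact set of Abhyankar
points of $Y$. Every neighbourhood of $K$ contains a compact analytic
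neighbourhood $V$ of $K$ such that $f(V)$ is a Zariski-closed subset, purely of
dimension $m$, of a compact analytic domain $U$ of $X$.
\end{theo}

\subsection{Proof of Theorem \ref{local-image}}

\subsubsection{Choice of a fibration}
Since $Y$ and $Y_{\mathrm{red}}$ have the same analytic domains, we may assume
that $Y$ is reduced. The image of $\OO(X)$ generates a dense subfield of
$\hr x$. We can therefore choose $h_1,\dots,h_m\in\OO(X)$ whose reductions at
$x$ form a transcendence basis of $\hrt x$ over $\widetilde k$. They define
$h\colon X\to\A^m$. Put $s=h(x)$ and $\psi=h\circ f$; then $d_k(s)=m$.

By Lemma \ref{reldim}, both $f$ and $\psi$ have relative dimension $d_k(y)-m$
near each $y\in K$. Using also Lemma \ref{generic}, choose a compact analytic
neighbourhood $V$ of $K$, inside the prescribed neighbourhood, such that:
\begin{enumerate}[(i)]
\item $\dim_vf=\dim_v\psi$ for all $v\in V$;
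\item $\psi|_V$ is flat, and is quasi-smooth if $k$ has characteristic zero.
\end{enumerate}
From now on $f$ and $\psi$ denote the restrictions to $V$. We are free to
replace $V$ by $\psi^{-1}(D)$ for any compact analytic neighbourhood $D$ of
$s$, as this is still a neighbourhood of $K$.

\subsubsection{The geometric fibre has finite image}\label{finite}
Let $L$ be an algebraically closed complete extension of $\hr s$ with
$\abs{L^\times}=\rpos$. Every $L$-analytic space is strict, so every non-empty
one has an $L$-point. Put $\bar V=(V_s)_L$ and $\bar X=(X_s)_L$, and let
$\bar f\colon\bar V\to\bar X$ be the induced morphism. It is the base change of
$f$ along $\bar X\to X$, so its fibres are ground field extensions of fibres of
$f$. Hence $\bar f(\bar V)$ is the preimage of $f(V)$ in $\bar X$, and (i)
gives
\[\dim_v\bar f=\dim_v\bar V\qquad\text{for all }v\in\bar V.\]

Let $C$ be an irreducible component of $\bar V$, and let $v$ be an $L$-point of
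$C$ lying on no other component. The fibre of $\bar f$ through $v$ is
Zariski-closed in $\bar V$. Near $v$ it is contained in $C$, and its dimension
at $v$ is $\dim C$. It therefore contains $C$. As $\bar V$ is compact, we
conclude that \emph{$\bar f(\bar V)$ is a finite set of $L$-points}.

\subsubsection{Choice of the radius}
Let $a_1,\dots,a_N\in\OO(X)$ define a closed immersion of $X$ into a polydisc,
and put $f_i=f^*a_i$. On $V\times_{\A^m}V$, with projections $p_1$ and $p_2$,
consider the functions
\[b_i=p_1^*f_i-p_2^*f_i.\]
At a point of $\bar V\times_L\bar V$, the value of $b_i$ is
$a_i(\xi)-a_i(\xi')$ for some $\xi,\xi'$ in the finite set $\bar f(\bar V)$.
This product surjects onto the fibre of $V\times_{\A^m}V$ at $s$, so the
$\abs{b_i}$ take only finitely many values on that fibre. Choose
$\epsilon\in\abs{k^\times}\cdot\Gamma$ smaller than all the non-zero ones, and
consider the compact analytic domain
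\[R=\{\abs{b_i}\leq\epsilon\text{ for all }i\}\subset V\times_{\A^m}V.\]

The $b_i$ vanish at every point of $R_s$. Apply Lemma \ref{spread}(a) to
$R\to\A^m$, and replace $V$, and thereby $R$, by the preimage of the resulting
neighbourhood $D$. The $b_i$ now vanish at every point of the compact space
$R$, so they are nilpotent on it.

In characteristic zero, $R$ is quasi-smooth over $\A^m$ by (ii), hence reduced;
put $q=1$. In characteristic $p>0$, let $q$ be a power of $p$ such that all the
$b_i^q$ are zero on $R$. In both cases raising to the power $q$ is additive,
and
\begin{equation}\label{equal}
p_1^*f_i^q=p_2^*f_i^q\quad\text{in }\OO(R),\qquad i=1,\dots,N.
\end{equation}

\subsubsection{The tube}
Regard $f_i$ and $a_i$ as functions on $V\times_{\A^m}X$, through the first and
the second projection respectively. Consider the compact $\Gamma$-strict domain
\[W=\{\abs{f_i-a_i}\leq\epsilon\text{ for all }i\}\subset V\times_{\A^m}X.\]
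The projection $\pi\colon W\to X$ is flat, being the restriction to $W$ of a
base change of $\psi$. By (F2), $U=\pi(W)$ is a compact analytic domain of $X$.

On $W\times_UW$ the two pull-backs of $a_i$ coincide. The natural morphism
\[W\times_UW\longrightarrow V\times_{\A^m}V\]
therefore pulls $b_i$ back to the difference of the two pull-backs of
$f_i-a_i$. By the ultrametric inequality, this difference has absolute value at
most $\epsilon$. So the morphism factors through the domain $R$.

By \eqref{equal}, the two pull-backs of $(f_i-a_i)^q=f_i^q-a_i^q$ to
$W\times_UW$ agree. By (F3), there are $\sigma_i\in\OO(U)$ with
\[\pi^*\sigma_i=(f_i-a_i)^q.\]
Let $Z\subset U$ be the common zero locus of the $\sigma_i$. Then $\pi^{-1}(Z)$
is the common zero locus of the $f_i-a_i$. Since
$(a_i)\colon X\to\A^N$ is a monomorphism, this locus is the image of the graph
$(\mathrm{id},f)\colon V\to W$. As $\pi\colon W\to U$ is surjective, we get
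$Z=f(V)$.

\subsubsection{The dimension}
Give $Z$ its reduced structure and consider $h\colon Z\to\A^m$. By
\ref{finite}, $(Z_s)_L=\bar f(\bar V)$ is a finite set of $L$-points, so
$\dim Z_s=0$. Lemma \ref{spread}(b) gives a compact analytic neighbourhood of
$s$ over which $Z$ is purely of dimension $m$. Replace $V$, $U$ and $Z$ by the
preimages of this neighbourhood. The equality $Z=f(V)$ is preserved, and the
theorem follows. \qed

\section{Direct images of skeletons}

\subsection{Images of classical skeletons}

We first show that finitely many functions provide Abhyankar bases along the
image. We then treat an affinoid target, and finally the general case.

\begin{lemm}\label{bases}
Let $f\colon Y\to X$ and $g\colon Y\to\gm n$ be morphisms, with $X$ affinoid
and $\dim Y\leq n$. Let $t\in g^{-1}(S_n)$, and put $x=f(t)$ and $m=d_k(x)$.
There are a finite set $E\subset\OO(X)$ of functions not vanishing at $x$ and
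an open neighbourhood $\Omega$ of $t$ with the following property: for every
$y\in\Omega\cap g^{-1}(S_n)$, some $h\in E^m$ sends $f(y)$ into $S_m$.
\end{lemm}

\begin{proof}
The transcendence degree of $\hrt t$ over $\hrt x$ is $n-m$. So for each
$J\subset\{1,\dots,n\}$ of cardinality $n-m+1$, the $\widetilde{g_j(t)}$ with
$j\in J$ are algebraically dependent over $\hrt x$. By \ref{graded}, an
inequality
\begin{equation}\label{relation}
\Bigl|\sum_Ia_{J,I}\,g^I\Bigr|<\max_I\abs{a_{J,I}\,g^I}
\end{equation}
holds at $t$, where $I$ runs through finitely many multi-indices supported in
$J$ and $a_{J,I}\in\hr x^\times$. After approximating the coefficients and
clearing denominators, we may take the $a_{J,I}$ to be elements of $\OO(X)$
that do not vanish at $x$. Let $E$ be the set of all the $a_{J,I}$. Let
$\Omega$ be the open subset of $Y$ on which none of them vanishes and
\eqref{relation} holds for every $J$.

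Let $y\in\Omega\cap g^{-1}(S_n)$. Let $F$ be the graded subfield of $\hrt y$
generated over $\widetilde k$ by the reductions $\widetilde{a(f(y))}$ with
$a\in E$, and put $F'=F(\widetilde{g_1(y)},\dots,\widetilde{g_n(y)})$. Reducing
the dominant terms of \eqref{relation} at $y$ shows that any $n-m+1$ of the
$\widetilde{g_j(y)}$ are algebraically dependent over $F$. So $F'$ has
transcendence degree at most $n-m$ over $F$. Since $g(y)\in S_n$, it has
transcendence degree at least $n$ over $\widetilde k$. Hence $F$ has
transcendence degree at least $m$ over $\widetilde k$, and $m$ of its
generators are algebraically independent. The corresponding elements of $E$
form the required $h$.
\end{proof}

\subsubsection{}\label{pieces}
By a \emph{piece} over an affinoid space $X'$ we mean a compact PL subset $T$
of $g^{-1}(S_n)$, where $g\colon Y'\to\gm n$ is a morphism and $Y'$ is an
affinoid space purely of dimension $n$, equipped with a morphism to $X'$.

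Let $f\colon Y\to X$ be any morphism, let $\Sigma\subset Y$ be G-covered by
elementary skeletons, and let $X'$ be an affinoid domain of $X$. Then
\emph{$\Sigma\cap f^{-1}(X')$ is G-covered by pieces over $X'$}, their
morphisms to $X'$ being induced by $f$. To see this, we may assume that
$\Sigma$ is elementary, defined in a subspace $Z$ of $Y$. The topology of $Z$
is induced by that of $Y$. It thus suffices to G-cover $Z\times_XX'$ by
affinoid domains $Y'$, and then each $\Sigma\cap Y'$ by compact PL subsets.

\begin{prop}\label{affinoid}
Let $X$ be affinoid, and let $P\subset X$ be the union of the images of
finitely many pieces over $X$. Then $P$ is a skeleton, and it is a finite union
of PL subsets that are basic skeletons.
\end{prop}

\begin{proof}
Let $T_j\subset Y_j$ be the pieces. Put $Y=\coprod Y_j$ and $T=\coprod T_j$,
and let $f\colon Y\to X$ be the natural morphism. Then $T$ is a compact
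skeleton made of Abhyankar points of the affinoid space $Y$, and $P=f(T)$ is
compact.

Fix $x\in P$, and put $m=d_k(x)$ and $K=T\cap f^{-1}(x)$. Apply Lemma
\ref{bases} at each point of the compact set $K$ and extract a finite covering.
We obtain a finite set $E\subset\OO(X)$ of functions not vanishing at $x$ and
an open neighbourhood $\Omega$ of $K$, such that each point of $f(T\cap\Omega)$
is sent into $S_m$ by some $h\in E^m$. Shrink $\Omega$ so that no element of
$E$ has a zero on $f(\Omega)$.

Theorem \ref{local-image} gives a compact analytic neighbourhood
$V\subset\Omega$ of $K$ such that $Z=f(V)$ is Zariski-closed in a compact
analytic domain of $X$, and purely of dimension $m$. Each $h\in E^m$ defines a
morphism $Z\to\gm m$; let $\Theta_h\subset Z$ be the preimage of $S_m$. By
Theorem \ref{preimage} and (S2), $\Theta=\bigcup_h\Theta_h$ is a compact
skeleton of $X$. It contains $Q=f(T\cap V)$. By (S3), $Q$ is a PL subset of
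$\Theta$. So $Q$ is a skeleton, and it is the union of the finitely many basic
skeletons $Q\cap\Theta_h$.

Let $V^\circ$ be the topological interior of $V$ in $Y$. The compact set
$f(T\setminus V^\circ)$ does not contain $x$, and its complement in $P$ lies in
$Q$. Thus $Q$ is a neighbourhood of $x$ in $P$. By (S1), $P$ is a skeleton.
Finitely many sets $Q$ cover it, so it is a finite union of basic skeletons.
These are PL subsets of $P$ by (S3), applied to the identity.
\end{proof}

\begin{theo}\label{main}
Let $f\colon Y\to X$ be a morphism of $\Gamma$-strict $k$-analytic spaces. Let
$\Sigma$ be a classical skeleton of $Y$ such that $f|_\Sigma\colon\Sigma\to X$
is topologically proper.
\begin{enumerate}[\upshape(1)]
\item The set $f(\Sigma)$ is a skeleton of $X$, and it is classical.
\item It has a G-covering $(\Sigma_i)$ by compact PL subsets that are basic
skeletons. In particular, for each $i$ there are an integer $\delta_i$ and a
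compact $\Gamma$-strict analytic domain $U_i$ of $X$ such that $d_k=\delta_i$
on $\Sigma_i$, and such that $\Sigma_i$ lies in a Zariski-closed subset of
$U_i$ purely of dimension $\delta_i$.
\item The function $d_k$ is locally constant on $f(\Sigma)$.
\item The set $\Sigma'=\{x\in f(\Sigma):d_k(x)=\dim_xX\}$ is open and closed in
$f(\Sigma)$, and is a classical skeleton.
\end{enumerate}
\end{theo}

\begin{proof}
By properness, $f(\Sigma)$ is closed in $X$. Let $X'$ be an affinoid domain of
$X$. Again by properness, $\Sigma\cap f^{-1}(X')$ is quasi-compact, so by
\ref{pieces} it is a finite union of pieces over $X'$. By Proposition
\ref{affinoid}, its image $f(\Sigma)\cap X'$ is a skeleton, and is G-covered by
finitely many PL subsets that are basic skeletons. As $X'$ varies, the sets
$f(\Sigma)\cap X'$ are distinguished subsets that G-cover $f(\Sigma)$. In view
of (S1) and (S2), this proves (1) and (2).

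Each $x\in f(\Sigma)$ has a neighbourhood in $f(\Sigma)$ that is a union of
sets $\Sigma_i$ containing $x$. On it $d_k$ equals $d_k(x)$, which proves (3).

For (4), let $x\in f(\Sigma)$ and $m=d_k(x)$. If $\xi\in f(\Sigma)$ is close
enough to $x$, then $d_k(\xi)=m$, and every irreducible component of $X$
through $\xi$ passes through $x$. We now use \ref{abhyankar}. If
$\xi\in\Sigma'$, then $\xi$ lies on a component of dimension $m$; so does $x$,
and $x\in\Sigma'$. If $x\in\Sigma'$, then $x$ lies on a single component, of
dimension $m$; this component contains $\xi$, and $\xi\in\Sigma'$. So $\Sigma'$
is open and closed in $f(\Sigma)$. It is therefore a skeleton, G-covered by the
basic skeletons $\Sigma'\cap\Sigma_i$.
\end{proof}

\begin{rema}
Assertion (2) of \cite[Theorem 9.1.12]{DT} asks, for each $i$, for a decreasing
and eventually empty sequence $(V_{ij})_{j\geq0}$ of compact $\Gamma$-strict
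domains with $\Sigma_i\subset V_{i0}$. Each set
$\Sigma_i\cap(V_{ij}\setminus V_{i,j+1})$ must lie in a Zariski-closed subset
of $V_{ij}\setminus V_{i,j+1}$ purely of dimension $\delta_i$. It is enough to
take $V_{i0}=U_i$ and $V_{ij}=\emptyset$ for $j\geq1$. Theorem \ref{main} thus
contains the whole of that theorem.
\end{rema}

\subsection{Accessible skeletons}

Following \cite[9.2.2]{DT}, call a locally closed subset of $X$
\emph{accessible} if it is G-covered by locally closed sets of the form
$f_i(T_i)$. Here $T_i$ is a compact elementary skeleton of a compact space
$Y_i$, and $f_i$ is a morphism from $Y_i$ to a compact analytic domain of $X$.

\begin{coro}\label{accessible}
A subset $\Sigma$ of a $\Gamma$-strict $k$-analytic space $X$ is accessible if
and only if it is a classical skeleton.
\end{coro}

\begin{proof}
A classical skeleton is accessible by \ref{pieces}, applied to the identity of
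$X$.

Conversely, let $\Sigma$ be accessible. By Theorem \ref{main}, each $f_i(T_i)$
is G-covered by basic skeletons, and hence so is $\Sigma$. It remains to see
that $\Sigma$ is a skeleton. Let $X'$ be an affinoid domain of $X$. By
\ref{pieces}, every point of $\Sigma\cap X'$ has a neighbourhood in that set
which is a finite union of pieces over $X'$. This neighbourhood is a skeleton
by Proposition \ref{affinoid}. By (S1), $\Sigma\cap X'$ is a skeleton for every
$X'$, and therefore so is $\Sigma$.
\end{proof}

\begin{thebibliography}{Duc26}

\bibitem[Ber93]{Ber93}
V.~Berkovich, \emph{\'Etale cohomology for non-Archimedean analytic spaces},
Publ. Math. IH\'ES \textbf{78} (1993), 5--161.

\bibitem[Ber99]{Ber99}
V.~Berkovich, \emph{Smooth $p$-adic analytic spaces are locally contractible},
Invent. Math. \textbf{137} (1999), 1--84.

\bibitem[BG98]{BG}
S.~Bosch and U.~G\"ortz, \emph{Coherent modules and their descent on relative
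rigid spaces}, J. Reine Angew. Math. \textbf{495} (1998), 119--134.

\bibitem[BL93]{BL}
S.~Bosch and W.~L\"utkebohmert, \emph{Formal and rigid geometry II. Flattening
techniques}, Math. Ann. \textbf{296} (1993), 403--429.

\bibitem[CLD]{CLD}
A.~Chambert-Loir and A.~Ducros, \emph{Formes diff\'erentielles r\'eelles et
courants sur les espaces de Berkovich}, arXiv:1204.6277.

\bibitem[Duc03]{Duc03}
A.~Ducros, \emph{Image r\'eciproque du squelette par un morphisme entre espaces
de Berkovich de m\^eme dimension}, Bull. Soc. Math. France \textbf{131} (2003),
483--506.

\bibitem[Duc07]{Duc07}
A.~Ducros, \emph{Variation de la dimension relative en g\'eom\'etrie analytique
$p$-adique}, Compos. Math. \textbf{143} (2007), 1511--1532.

\bibitem[Duc09]{Duc09}
A.~Ducros, \emph{Les espaces de Berkovich sont excellents}, Ann. Inst. Fourier
\textbf{59} (2009), 1443--1552.

\bibitem[Duc12]{Duc12}
A.~Ducros, \emph{Espaces de Berkovich, polytopes, squelettes et th\'eorie des
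mod\`eles}, Confluentes Math. \textbf{4} (2012), no.~4; erratum, ibid.
\textbf{5} (2013), no.~2.

\bibitem[Duc18]{Duc18}
A.~Ducros, \emph{Families of Berkovich spaces}, Ast\'erisque \textbf{400}
(2018).

\bibitem[Duc21]{Duc21}
A.~Ducros, \emph{D\'evisser, d\'ecouper, \'eclater et aplatir les espaces de
Berkovich}, Compos. Math. \textbf{157} (2021), 236--302.

\bibitem[Duc26]{Duc26}
A.~Ducros, \emph{Utilisation de l'aplatissement en g\'eom\'etrie de Berkovich},
arXiv:2304.02415.

\bibitem[DT]{DT}
A.~Ducros and A.~Thuillier, \emph{Les squelettes accessibles d'un espace de
Berkovich}, arXiv:2409.08755. Numbering refers to the revised version.

\bibitem[FF]{FF}
M.~Ferreira-Filoramo, \emph{Raynaud and Gruson's flattening techniques in
Berkovich geometry}, arXiv:2611.28042.

\bibitem[HL16]{HL}
E.~Hrushovski and F.~Loeser, \emph{Non-archimedean tame topology and stably
dominated types}, Ann. of Math. Stud. \textbf{192}, Princeton Univ. Press,
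2016.

\bibitem[Kie67]{Kie}
R.~Kiehl, \emph{Die de Rham Kohomologie algebraischer Mannigfaltigkeiten \"uber
einem bewerteten K\"orper}, Publ. Math. IH\'ES \textbf{33} (1967), 5--20.

\bibitem[MS15]{MS}
D.~Maclagan and B.~Sturmfels, \emph{Introduction to tropical geometry}, Grad.
Stud. Math. \textbf{161}, Amer. Math. Soc., 2015.

\bibitem[Tem04]{Tem}
M.~Temkin, \emph{On local properties of non-Archimedean analytic spaces II},
Israel J. Math. \textbf{140} (2004), 1--27.

\end{thebibliography}

\end{document}
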